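\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\tr}[1]{\mathrm{#1}}
\newcommand{\blank}{\sqcup}

\title{Gadget simulation is undecidable, and the limits of automated synthesis of motion planning gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardness proofs for Push-1 and many other motion planning problems rest on simulations, in which copies of an available gadget are wired together to behave like a gadget known to be hard.
A proposed simulation can be verified by computer.
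We prove that no algorithm can decide whether a simulation exists.
This remains true when the target is fixed to be the self-closing door, the diode, the 1-toggle, or any other gadget that can be used indefinitely without wearing down to plain hallways.
It is also undecidable whether a finite gadget is universal, and whether it simulates a crossover in the plane.

We also determine how complicated the simulation order is: every computably enumerable preorder embeds into it computably.
In particular, there is a single finite gadget for which the set of gadgets that it simulates is undecidable.
The results hold with or without planarity (except for the crossover), with prescribed or arbitrary initial states, and for both observational equivalence and equality of traversal languages.
\end{abstract}

\section{Introduction}

The motion-planning-through-gadgets framework~\cite{dglr,dhl} describes a puzzle as a network of small state machines, called gadgets, through which an agent walks.
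To prove a puzzle hard, one builds a few gadgets in it and then combines them to \emph{simulate} a gadget that is already known to be hard, typically a self-closing door~\cite{doors}.
Together with post-selection, this method established the PSPACE-completeness of Push-1F~\cite{checkable} and then of Push-1~\cite{push1,mit}.

Simulations are difficult to find and easy to get wrong, so there has been a sustained effort to automate them.
In \textit{Push-1 is PSPACE-complete, and the automated verification of motion planning gadgets}~\cite{push1}, DeStefano and Liang give an algorithm, implemented as \textsc{Gadgeteer}, that computes the behavior of a given system of gadgets and compares it with a specification.
Bosboom~\cite{bosboom} searched for simulations by computer.
On the theoretical side, \textit{Gadgets and Gizmos}~\cite{gizmos}, which extends Hendrickson's thesis~\cite{hendrickson}, takes as its central question when one gadget can be built from copies of another.
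It identifies many classes that are closed under simulation, which prove that certain simulations do not exist, and it gives universal gadgets for several of those classes.
Layers~\cite{layers} studies further classes and the problem of finding all gadgets that simulate a given one.

These works suggest a complete procedure: enumerate systems in search of a simulation, and in parallel enumerate closed classes in search of an obstruction.
For the gadgets of constraint satisfaction over a finite domain this plan succeeds, because polymorphisms supply every obstruction~\cite{geiger}.
To our knowledge, it was not known whether any such procedure exists for motion planning.
The undecidability results of~\cite{layers} concern reachability with gadgets that have infinitely many states.

In this work, we prove that no such procedure exists, even for finite gadgets with a bounded number of locations.
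The problem is undecidable for a fixed target, and it is undecidable for a fixed building block.
More generally, simulation is a universal computably enumerable (c.e.) preorder.
Consequently, the size of the smallest simulation of a door has no computable bound, and no effective list of invariants explains every impossible simulation.

It is easy to make a row of finite machines carry out a computation.
This idea underlies the undecidability of verifying rings of processes~\cite{suzuki} and of Lustig and Vardi's synthesis from libraries of transducers~\cite{lustig}, and we use it too.
In those settings, the rules prescribe how one component talks to the next.
A simulation obeys no such rules.
It may split a communication channel among several gadgets, merge unrelated locations, leave locations unconnected, and start every gadget in the middle of its protocol.
Most of our effort goes into gadgets that cannot be put to lasting use in any of these ways.

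In Section~\ref{s:framework}, we fix a strong and a weak notion of simulation and state our results.
Our positive instances satisfy the strong notion, and our negative instances fail even the weak one.

In Section~\ref{s:gadgets}, we turn finite transducers into gadgets and analyze the intended way of connecting them.

In Section~\ref{s:proof}, we analyze all other ways.
We show that either the agent can wear a system down to plain hallways, or the system contains a correctly connected halting computation.
The theorems follow from this.

\section{Gadget framework and our results}
\label{s:framework}

We use the classical single-agent framework.
It is the one-state case of the framework with agent states in~\cite{push1}, so the undecidability results apply to that extension too.

\begin{definition}[Gadget]
A \emph{gadget} has a finite set of states, an initial state, a finite cyclically ordered set of \emph{locations}, and a set of \emph{transitions} $q \xrightarrow{x \to y} q'$.
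Such a transition lets the agent enter the gadget at location $x$ while the state is $q$, leave at $y$, and change the state to $q'$.
\end{definition}

\begin{definition}[System of gadgets]
A \emph{system} consists of finitely many gadgets, a starting state for each, and a partition of their locations into \emph{hallways}.
Named \emph{ports} are attached to some hallways, and we allow a hallway to contain only ports.
A \emph{walk} is a sequence of transitions, each beginning in the hallway where the previous one ended.
A \emph{traversal} $A \to B$ is a possibly empty walk from port $A$ to port $B$.

The \emph{language} $\Lang(N)$ of a system $N$ consists of the words $(A_1 \to B_1)\cdots(A_n \to B_n)$ whose traversals can be performed in order from the starting states.
Between traversals the agent \emph{jumps} from $B_i$ to $A_{i+1}$ at no cost.
A single gadget is a system in which each location is a port with its own hallway.
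\end{definition}

A system is \emph{planar} if it can be drawn without crossings, respecting the cyclic order of each gadget, with the ports on the outer face in their prescribed order.
A traversal is \emph{elementary} if it is nonempty and visits no port except at its ends.
Following~\cite{push1}, two systems are \emph{observationally equivalent} if they permit the same sequences of elementary traversals.
We use this notion only when distinct ports have distinct hallways, and it then implies equality of languages.

\begin{definition}[Simulation]
A gadget $G$ \emph{weakly simulates} $H$ if some system of copies of $G$, in arbitrary states and not necessarily planar, has the same language as $H$.
It \emph{strongly simulates} $H$ if some planar system of copies of $G$, all in the initial state, is observationally equivalent to $H$.
\end{definition}

Equality of languages is the notion used for prefix-closed gizmos~\cite{gizmos}.
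Both equivalences allow \emph{substitution}: replacing a gadget in a system by an equivalent subsystem gives an equivalent system.
Indeed, the portions of a run spent in the subsystem form a sequence of its traversals, and these can be exchanged for the same traversals of the gadget, and conversely.

\paragraph{Durable gadgets}

Some restriction on the target is necessary, since a plain hallway is simulated by everything.

\begin{definition}[Durable gadget]
\label{def:durable}
Let $\sigma$ be an infinite sequence of traversals whose finite prefixes all lie in $\Lang(N)$.
Let $T_\sigma$ consist of the traversals that occur infinitely often in $\sigma$, together with their reverses.
We say that $N$ \emph{wears out along $\sigma$} if there is a word $X$ such that $XY \in \Lang(N)$ for every $Y \in T_\sigma^*$.
A gadget is \emph{durable} if there is such a $\sigma$ along which it does not wear out.
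\end{definition}

The diode, the directed door, and the self-closing door are durable, because each has a traversal that can recur forever but can never be reversed.
The 1-toggle, the 2-toggle, and the locking 2-toggle are durable, because each has a traversal that can recur forever but can never be made twice in succession.
The \emph{crossover} has locations $A,B,C,D$ in this cyclic order and permanent passages $A \leftrightarrow C$ and $B \leftrightarrow D$.
It is not durable, and we treat it separately.

\begin{theorem}
\label{thm:target}
Let $H$ be a durable gadget.
From a Turing machine one can compute a gadget $G$, with $84$ more locations than $H$, with the following properties.
\begin{enumerate}
\item If the machine halts on the empty input, then $G$ strongly simulates $H$.
\item Otherwise, $G$ does not weakly simulate $H$.
\end{enumerate}
The same holds when $H$ is the crossover, provided that the second statement refers to planar systems.
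\end{theorem}

\begin{theorem}
\label{thm:order}
Let $\preceq$ be a c.e.\ preorder on binary words.
There is a computable map $u \mapsto G_u$ to gadgets with $72$ locations with the following properties.
\begin{enumerate}
\item If $v \preceq u$, then $G_u$ strongly simulates $G_v$.
\item Otherwise, $G_u$ does not weakly simulate $G_v$.
\end{enumerate}
\end{theorem}

Strong and weak simulation are themselves c.e., since one can enumerate systems and test each by comparing finite automata~\cite{push1}.
Both theorems are therefore optimal in the arithmetical hierarchy.
Call a gadget \emph{universal} if it weakly simulates every gadget.

\begin{corollary}
\label{cor:main}
For both strong and weak simulation, the first two problems below are complete for the c.e.\ sets. So is the third.
\begin{enumerate}
\item For any fixed durable $H$: given $G$, does $G$ simulate $H$?
\item For a certain fixed gadget $G^*$: given $H$, does $G^*$ simulate $H$?
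\item Given $G$, is $G$ universal?
\end{enumerate}
Moreover, no computable function of $G$ bounds the size of the smallest simulation of the self-closing door by $G$, when one exists.
For every sound proof system with mechanically checkable proofs, some gadget fails to simulate the self-closing door and the system cannot prove this.
\end{corollary}

\section{From transducers to gadgets}
\label{s:gadgets}

Fix a c.e.\ preorder $\preceq$, and fix a deterministic Turing machine $M$ that halts on the pair $(u,v)$ exactly when $v \preceq u$.
Its tape is infinite in both directions.
The words $u$ and $v$ are written on two tracks starting at square $0$, where the head also starts.
A step of $M$ leaves a halted configuration unchanged.

\subsection{Pipelines}

A \emph{transducer} has a finite state set $Z$, an initial state, and a partial function $\delta\colon Z \times \Gamma \rightharpoonup Z \times \Gamma$.
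It reads one \emph{message} from the finite set $\Gamma$ and writes one message in each step.
A \emph{pipeline} is a sequence of transducers, each reading what the previous one writes.
It is again a transducer, whose step is defined when all the constituent steps are.
Two transducers are \emph{equivalent} if they compute the same partial function on finite sequences of messages.

Our messages consist of a letter and an optional \emph{flag}.
The letters are of three disjoint types.
There is just one letter of type~0, and we call its flagged and unflagged versions $\st{start}$ and $\st{next}$.
A letter of type~1 is a pair of symbols from $\{0,1,\blank\}$, where $\blank$ is the blank.
A letter of type~2 is a symbol from $\{0,1,\blank\}$ together with a tape symbol of $M$, which may be marked with a state of $M$ to indicate the head.

Each transducer below accepts letters of only one type and copies the flag.
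At a flagged message it forgets everything that it has read, and we count positions $i=0,1,\dots$ from the latest flag.
In its initial state it behaves as if it were far to the right of a flag and had been reading blanks.
Words are padded with blanks.
We write $\langle x,y\rangle$ for the infinite sequence of letters $(x_i,y_i)$, flagged at position $0$.
\begin{itemize}
\item $\tr{write}_u$ (type $0$ to $1$) writes $(u_i,\blank)$ at position $i$.
\item $\tr{push}_\beta$, for $\beta \in \{0,1\}$ (type $1$ to $1$), delays the second track by one position and inserts $\beta$ at position $0$. It turns $\langle x,y\rangle$ into $\langle x,\beta y\rangle$.
\item $\tr{load}$ (type $1$ to $2$) writes $y_i$ together with square $i$ of the initial configuration of $M$ on $(x,y)$.
\item $\tr{step}$ (type $2$ to $2$) copies $y_i$, and writes at position $i$ the contents of square $i-1$ after one step of $M$. These contents depend only on squares $i-2$, $i-1$, and $i$, where negative squares are taken to be blank. The result is the next configuration, shifted one square to the right.
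\item $\tr{test}$ (type $2$ to $1$) is undefined on a letter marked with a nonhalting state, and otherwise writes $(y_i,\blank)$.
\item $\tr{check}_v$ (type $1$) is defined only on the letter $(v_i,\blank)$ at position $i$. Its output is ignored.
\end{itemize}
Let $\mathcal{T}_u = \{\tr{write}_u, \tr{push}_0, \tr{push}_1, \tr{load}, \tr{step}, \tr{test}\}$.

\begin{lemma}
\label{lem:pipeline}
\leavevmode
\begin{enumerate}
\item If $v \preceq u$, then some pipeline over $\mathcal{T}_u$ is equivalent to $\tr{write}_v$.
\item Suppose that a possibly empty pipeline over $\mathcal{T}_u$, followed by $\tr{check}_v$, is defined at every step of the input $\st{start},\st{next},\st{next},\dots$, from some choice of states. Then $v \preceq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, use $\tr{write}_u$, pushes that spell $v$, $\tr{load}$, as many copies of $\tr{step}$ as $M$ takes steps on $(u,v)$, and $\tr{test}$.
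This pipeline accepts exactly the messages of type~0.
It writes blanks before the first flag, and after each flag it writes a prefix of $\langle v,\epsilon\rangle$.

For the second part, the flag on the first message makes the chosen states irrelevant.
The types force the pipeline to be $\tr{write}_u$ followed by groups, each of which is either a push or a sequence $\tr{load},\tr{step},\dots,\tr{step},\tr{test}$.
We claim that after each group the sequence is $\langle x,y\rangle$ for some $x \preceq u$.
This holds after $\tr{write}_u$, and a push preserves it.
A group of the second kind is defined on all of $\langle x,y\rangle$ only if $M$ halts on $(x,y)$, because $\tr{test}$ eventually reads the head.
In that case it writes $\langle y,\epsilon\rangle$, and $y \preceq x \preceq u$.
Finally, $\tr{check}_v$ forces $x=v$.
\end{proof}

From now on we identify $\Gamma$ with a set of integers $\{2,\dots,k\}$.

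\subsection{Cells and masters}

Each of our gadgets has an \emph{input side} and an \emph{output side}, marked $-$ and $+$.
Each side has six locations, named $r$ (request), $a$ (answer), $c_1,c_2$ (call), and $b_1,b_2$ (back).
They are divided into
\[
\text{\emph{entrances} } r^+,\ b_1^+,\ b_2^+,\ a^-,\ c_1^-,\ c_2^-
\qquad\text{and}\qquad
\text{\emph{exits} } a^+,\ c_1^+,\ c_2^+,\ r^-,\ b_1^-,\ b_2^-.
\]
We draw a gadget as a box with the input side on the left and the output side on the right, listing the six names in the same vertical order on both sides.
To \emph{join} $X$ to $Y$ is to form six hallways, each containing a location $x^+$ of $X$ and the location $x^-$ of $Y$ with the same name.

The pair $c_j^- \to b_j^-$ is \emph{tunnel $j$} of a gadget.
A gadget makes \emph{call $j$} by sending the agent out of $c_j^+$ and waiting for it at $b_j^+$.
When $X$ is joined to $Y$, call $j$ of $X$ passes through tunnel $j$ of $Y$.
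The message $m$ is transmitted by the sequence of calls $1(21)^m$.
Let $\bar n$ be $1$ when $n$ is odd and $2$ when $n$ is even.

\paragraph{Cell}

The \emph{cell} $C(\tau)$ of a transducer $\tau$ responds to a request as follows.
It makes the first call of its message, passes the request on, and listens for a message.
When the answer arrives, it takes a step of $\tau$, completes its own message, and answers.
Its \emph{normal} states and transitions are listed below, where $z$ ranges over the states of $\tau$.
It starts in $\st{idle}(z_0)$, where $z_0$ is the initial state of $\tau$.
\[
\begin{array}{llll}
\text{state} & \text{transition} & \text{new state} & \text{condition}\\ \hline
\st{idle}(z) & r^+ \to c_1^+ & \st{greet}(z) & \\
\st{greet}(z) & b_1^+ \to r^- & \st{listen}(z,0) & \\
\st{listen}(z,n) & c^-_{\overline{n+1}} \to b^-_{\overline{n+1}} & \st{listen}(z,n+1) & 0 \le n \le 2k\\
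\st{listen}(z,n) & c^-_{\bar n} \to b^-_{\bar n} & \text{unchanged} & 2 \le n \le 2k+1\\
\st{listen}(z,2m+1) & a^- \to c_2^+ & \st{send}(z',2m') & \delta(z,m)=(z',m')\\
\st{send}(z,n) & b^+_{\bar n} \to c^+_{\bar n} & \text{unchanged} & 1 \le n \le 2k\\
\st{send}(z,n) & b^+_{\bar n} \to c^+_{\overline{n-1}} & \st{send}(z,n-1) & 2 \le n \le 2k\\
\st{send}(z,1) & b_1^+ \to a^+ & \st{idle}(z) &
\end{array}
\]
The two kinds of transition that leave the state unchanged are \emph{repeats}.
They let the agent make a call as many times as it likes without affecting the message.

\paragraph{Master}

The \emph{master} $K_{v,H}$ has the two sides and also, along its top, the locations of a gadget $H$.
We call these \emph{payload} locations, and we count them as entrances but not as exits.
Before allowing a transition of $H$, the master issues a request, sends $\st{start}$ or $\st{next}$ as the agent chooses, and checks the message that it receives.
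Below, $z$ is a state of $\tr{check}_v$, $h$ is a state of $H$, $\ell$ is a payload location, and $\mu=(z,h,\ell)$.
The master starts in $\st{rest}(z_0,h_0)$, where $z_0$ and $h_0$ are the respective initial states.
Its normal transitions are as follows.
\[
\begin{array}{llll}
\text{state} & \text{transition} & \text{new state} & \text{condition}\\ \hline
\st{rest}(z,h) & \ell \to r^- & \st{wait}(\mu,0) & \\
\st{wait}(\mu,0) & c_1^- \to b_1^- & \st{wait}(\mu,1) & \\
\st{wait}(\mu,1) & r^+ \to c_1^+ & \st{greet}(\mu) & \\
\st{greet}(\mu) & b_1^+ \to c_2^+ & \st{send}(\mu,2m) & m \in \{\st{start},\st{next}\}\\
\st{send}(\mu,1) & b_1^+ \to a^+ & \st{listen}(\mu,1) & \\
\st{listen}(\mu,2m+1) & a^- \to r^- & \st{wait}((z',h,\ell),0) & \tr{check}_v \text{ moves from } z \text{ to } z' \text{ on } m\\
\st{listen}(\mu,2m+1) & a^- \to \ell' & \st{rest}(z',h') & \text{the same, and } h \xrightarrow{\ell \to \ell'} h' \text{ in } H
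\end{array}
\]
In addition, the master has the cell's transitions between $\st{send}$ states and between $\st{listen}$ states with $n \ge 1$, including the repeats, with $\mu$ in place of $z$.
The last two rows of the table are the \emph{restart} and the \emph{delivery}.

\paragraph{Alarms and jams}

Cells and masters have two further kinds of state.

In a normal state, an entrance at which no normal transition begins is \emph{armed}.
The agent may enter an armed entrance and leave at any location.
This \emph{alarm} puts the gadget in the state $\st{wild}$, which is permanent and allows every transition between locations.

For every repeat $x \to y$, there is a second transition $x \to y$ from the same state to the state $\st{jam}(x,y)$.
In that state, $x \to y$ and $y \to x$ are available and leave the state unchanged.
The entrances of the opposite side are armed, and no other transition is available.

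There are no other transitions.
In particular, an exit cannot be entered in a normal state.
The following facts can be read off the tables.
\begin{enumerate}
\item[(F1)] A normal state has at most one repeat, and every other normal transition changes the state.
\item[(F2)] Every normal transition from $c_j^-$ goes to $b_j^-$. At any other entrance that is not armed, some normal transition other than a delivery changes the state.
\item[(F3)] A gadget that changes state infinitely often takes only normal transitions, and it uses each of its twelve side locations infinitely often.
\end{enumerate}

\subsection{The intended systems}

\begin{lemma}
\label{lem:send}
Let $X$ be joined to $Y$.
Suppose that $X$ has just sent the agent out of $c_2^+$ in state $\st{send}(\cdot,2m)$, and that $Y$ is in state $\st{listen}(\cdot,1)$.
Then the agent can leave $X$ through $a^+$ with $Y$ in state $\st{listen}(\cdot,2m+1)$.
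In every other outcome it remains between $X$ and $Y$ forever, and no alarm occurs.
\end{lemma}

\begin{proof}
If there is no jam, each new call of $X$ raises the counter of $Y$ by one, and repeats change nothing.
If $X$ jams during call $j$, the agent is confined to the hallways $c_j$ and $b_j$, where $Y$ can only repeat or jam.
If $Y$ jams during call $j$, the agent can leave those two hallways only by advancing $X$.
It then stands in the hallway $c_{3-j}$ or $a$, where neither gadget admits it.
\end{proof}

\begin{lemma}
\label{lem:compose}
Join $X=C(\tau_1)$ to $Y=C(\tau_2)$, and take as ports the input side of $X$ and the output side of $Y$.
This system is observationally equivalent to the cell $C$ of the pipeline $\tau_1,\tau_2$.
\end{lemma}

\begin{proof}
Match the states as follows.
\[
\begin{array}{lll}
C & X & Y\\ \hline
\st{idle}((z,y)) & \st{idle}(z) & \st{idle}(y)\\
\st{greet}((z,y)) & \st{idle}(z) & \st{greet}(y)\\
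\st{listen}((z,y),n) & \st{listen}(z,n) & \st{listen}(y,1)\\
\st{send}((z,y),n) & \st{idle}(z) & \st{send}(y,n)\\
\text{a jam on the input side} & \text{the same jam} & \st{listen}(y,1) \text{ for any } y\\
\text{a jam on the output side} & \st{idle}(z) \text{ for any } z & \text{the same jam}\\
\st{wild} & \st{wild} & \st{wild}
\end{array}
\]
First consider transitions of $C$ that are not alarms.
Only two kinds involve the inner hallways.
The transition $b_1^+ \to r^-$ corresponds to the forced walk in which $Y$ passes the request to $X$, $X$ makes call $1$, and $X$ passes the request on.
The transition $a^- \to c_2^+$ corresponds to a step of $\tau_1$, the transmission of its output as in Lemma~\ref{lem:send}, and a step of $\tau_2$.
Every other such transition is the identical transition of $X$ or of $Y$.
Thus the elementary traversals without an alarm correspond exactly, and they preserve the matching.

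An entrance is armed in $C$ exactly when entering it lets the agent trigger an alarm in the system.
That alarm is immediate, unless the entrance is $a^-$ and only the step of $\tau_2$ is undefined.
In that case it occurs in $Y$ after $X$ has become idle.
In the first six rows, $b_1^+$ is armed in $X$ and $a^-$ is armed in $Y$.
So, after the first alarm, the agent can make the other gadget wild too and leave at any port, as it can in $C$.
Conversely, after an alarm $C$ permits everything that the system could do.
\end{proof}

Equivalent transducers have observationally equivalent cells, because a cell uses its transducer only through the outputs and whether they are defined.
By Lemmas~\ref{lem:pipeline} and~\ref{lem:compose} and substitution, we obtain the following.

\begin{corollary}
\label{cor:row}
If $v \preceq u$, then some row of joined cells of transducers in $\mathcal{T}_u$ is observationally equivalent to $C(\tr{write}_v)$.
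\end{corollary}

\begin{lemma}
\label{lem:ring}
Join $K_{v,H}$ to $C(\tr{write}_v)$, and join $C(\tr{write}_v)$ back to $K_{v,H}$.
With the payload locations as ports, this ring is observationally equivalent to $H$.
\end{lemma}

\begin{proof}
The agent enters at a payload location $\ell$ and is sent to the cell.
The cell makes call $1$ and passes the request to the master, which makes call $1$ in turn.
By Lemma~\ref{lem:send}, unless the agent traps itself, the master transmits $\st{start}$ or $\st{next}$, and the cell then transmits the output of $\tr{write}_v$ and becomes idle.
The transducer $\tr{check}_v$ always accepts this output, so no alarm occurs.
The agent may now restart, or it may leave by any transition of $H$ from $\ell$ in the current state $h$.
Nothing else changes $h$.
\end{proof}

The ring stays planar when its cell is replaced by a row of cells, as Figure~\ref{fig:ring} shows.

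\begin{figure}[htbp]
\centering
\begin{tikzpicture}[box/.style={draw, thick, minimum height=0.9cm, minimum width=1.7cm}]
\node[box] (K) at (0,0) {$K_{v,H}$};
\node[box] (A) at (2.6,0) {$C(\tr{write}_u)$};
\node[box] (B) at (5.2,0) {$C(\tr{push}_\beta)$};
\node (D) at (7.2,0) {$\cdots$};
\node[box] (E) at (9.2,0) {$C(\tr{test})$};
\draw[line width=2.5pt] (K) -- (A) -- (B) -- (D) -- (E);
\draw[line width=2.5pt] (E.east) -- (10.6,0) -- (10.6,-1) -- (-1.4,-1) -- (-1.4,0) -- (K.west);
\draw (-0.4,0.45) -- (-0.4,0.9);
\draw (0,0.45) -- (0,0.9);
\draw (0.4,0.45) -- (0.4,0.9);
\node at (0,1.15) {ports of $H$};
\end{tikzpicture}
\caption{The intended simulation of $H$. Each thick line stands for six parallel hallways.}
\label{fig:ring}
\end{figure}

\section{Gadget simulation is undecidable}
\label{s:proof}

Fix $u$, $v$, and $H$.
In this section, a \emph{part} is a copy of $K_{v,H}$ or of the cell of a transducer in $\mathcal{T}_u$.
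We show that when $v \not\preceq u$, every system of parts wears out.
We first study systems in which the agent circulates forever, and then reduce the general case to them.

\paragraph{Closed systems}

\begin{definition}[Closed system]
A \emph{closed system} consists of a nonempty finite set $U$ of parts in normal states, a starting entrance, and a map $f$ from the exits of $U$ to the entrances of $U$.
We require that there be no \emph{tunnel cycle}, meaning a cyclic sequence of tunnels in which $f$ takes the exit of each tunnel to the entrance of the next.

In a \emph{play}, the agent repeatedly takes a normal transition other than a delivery and is then moved by $f$.
A play ends only when it reaches an armed entrance.
The system is \emph{safe} if no play ends.
\end{definition}

\begin{lemma}
\label{lem:closed}
If a safe closed system exists, then $v \preceq u$.
\end{lemma}

\begin{proof}
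Choose a safe closed system with as few parts as possible.
A part is \emph{active} in a play if it changes state infinitely often.

\medskip\noindent\emph{Step 1: in every play, either all parts are active or none is.}
Suppose that the active parts form a nonempty proper subset $U'$.
From some time on, every other part stays in one state and is used only through its unique repeat, by (F1).
By (F3), every exit $x$ of $U'$ is used after that time.
From $x$, the agent follows a path determined by $f$ and these repeats to an entrance $f'(x)$ of $U'$.

The map $f'$ has no tunnel cycle.
Otherwise the play would enter that cycle and, by (F2), never leave it, contradicting (F3).
Start $(U',f')$ at a late moment of the play when the agent is at an entrance of $U'$.
Each play of this closed system becomes a play of the original one when the repeats are inserted.
It is therefore safe, which contradicts minimality.

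\medskip\noindent\emph{Step 2: the wiring splits into routes.}
Call a play \emph{brisk} if the agent changes a state whenever it is at an entrance that does not belong to a tunnel.
Brisk plays exist by (F2).
Since there is no tunnel cycle, a brisk play has an active part, and so all parts are active in it.
By (F3), all $6|U|$ side entrances lie in the image of $f$.
There are exactly $6|U|$ exits, so $f$ is a bijection from the exits to the side entrances.

Starting from an exit $c_j^+$, $a^+$, or $r^-$, follow $f$ and any tunnels until reaching an entrance $b_i^+$, $a^-$, or $r^+$.
Call the resulting path a \emph{route}.
Since $f$ is a bijection with no tunnel cycle, every tunnel lies on exactly one route, and it appears there once.
By (F2), an agent that starts along a route follows it to its end.

\medskip\noindent\emph{Step 3: the route from $c_j^+$ of a part $g$ ends at $b_j^+$ of $g$, and it contains at most one tunnel of each part.}
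Follow a brisk play until $g$ sends the agent out of $c_j^+$ in a $\st{send}$ state.
The only entrance of $g$ that is not armed is then $b_j^+$.
From now on, let the agent repeat whenever it enters $g$, and let it play briskly elsewhere.
Then $g$ is not active, so by Step~1 no part is.
Eventually, then, every route that the agent follows ends at $b_j^+$ of $g$, and the next route starts at $c_j^+$ of $g$.
This proves the first claim.
A part with both tunnels on this route would change state on every trip by (F1), which proves the second.

We call these routes the \emph{loops} of $g$.
The remaining routes lead from the exits $a^+,r^-$ to the entrances $a^-,r^+$, and we call them \emph{control routes}.

\medskip\noindent\emph{Step 4: brisk plays proceed in rounds.}
By Step~3, an agent that enters a part at $r^+$ or $a^-$ in a brisk play runs through a sequence of that part's loops and then leaves along a control route.
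Call this a \emph{passage}.
Each part has two passages:
\[
\begin{array}{lll}
\text{cell:} & r^+ \text{ to } r^-, \text{ with the call } 1; & a^- \text{ to } a^+, \text{ with the calls } (21)^{m'};\\
\text{master:} & r^+ \text{ to } a^+, \text{ with the calls } 1(21)^{m'}; & a^- \text{ to } r^-, \text{ with no calls.}
\end{array}
\]
Here $m'$ is the message that the part sends.
The control routes determine which passage follows which, independently of the states.
Every passage occurs in a brisk play, so the passages form a single cycle.
A \emph{round} is one trip around this cycle.
We discard the beginning of the play, up to the end of its first complete round.

\medskip\noindent\emph{Step 5: each part receives its messages from a single supplier.}
A \emph{listening interval} of a part $g$ lasts from a departure through its $r^-$ until the next arrival at its $a^-$.
It is a fixed arc of the cycle, so it contains each passage and each control route at most once.
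Outside these intervals, both tunnel entrances of $g$ are armed.

During one listening interval, record $j$ each time the agent uses tunnel $j$ of $g$, and then delete immediate repetitions.
The counter of $g$ rises by one for each remaining letter, and $a^-$ is not armed at the end.
The record is therefore $1(21)^m$, where $m \ge 2$ is the message that $g$ reads.

Both letters occur at least twice, so neither tunnel lies on a control route.
Suppose that tunnel $1$ lies on a loop of $g_1$, and tunnel $2$ on a loop of $g_2$.
If $g_1 \ne g_2$, then tunnel $1$ is used only during the two passages of $g_1$, and tunnel $2$ is not used during them.
The record would contain at most two $1$s, whereas it contains $m+1 \ge 3$.
Hence $g_1=g_2$, and we call this part the \emph{supplier} $p(g)$.
By Step~3, the two tunnels lie on different loops of $p(g)$.

Every call of $p(g)$ thus uses a tunnel of $g$, and so it occurs in a listening interval of $g$.
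Consequently, each passage of $p(g)$ that makes a call occurs exactly once in the interval.
Up to exchanging the letters, the record is the list of these calls with immediate repetitions deleted.

If $p(g)$ is a master, this list is $1(21)^{m'}$, and so $m=m'$.
If $p(g)$ is a cell, the list is either $1(21)^{m'}$ or $(21)^{m'}1$, depending on the order of its passages.
The second list reduces to a word of even length, which is impossible.
So again $m=m'$.
Moreover, the passage from $r^+$ to $r^-$ comes first, which means that \emph{the listening interval of the cell $p(g)$ lies strictly inside that of $g$}.

\medskip\noindent\emph{Step 6: the system contains a pipeline.}
Listening intervals cannot shrink forever, so iterating $p$ from any part leads to a master after one or more steps.
In particular, there is a master $K$.
Iterating $p$ from $K$ gives distinct cells $C_n,\dots,C_1$, possibly none, and then a master $K'$, possibly equal to $K$.

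By Step~5, in each listening interval of $K$ the master $K'$ sends one message, the cells $C_1,\dots,C_n$ transform it in this order, and $K$ reads the result.
Each of their transducers takes just this one step per round.
The agent chooses the messages of $K'$, so it can choose $\st{start},\st{next},\st{next},\dots$.
By safety, every step of the cells and of $\tr{check}_v$ is defined.
Lemma~\ref{lem:pipeline} now gives $v \preceq u$.
\end{proof}

\paragraph{Arbitrary systems}

A single alarm deep inside a system need not be visible from its ports.
The next lemma shows that the agent can keep triggering alarms without getting stuck, until everything that it needs is permanently open.

\begin{lemma}
\label{lem:wear}
Suppose that $v \not\preceq u$.
Let $N$ be any system of parts in any states, and let $\sigma$ be an infinite sequence of traversals whose prefixes lie in $\Lang(N)$.
Then $N$ wears out along $\sigma$.
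More precisely, the agent can reach a configuration in which every traversal in $T_\sigma$ is realized by a walk that uses only wild or jammed parts and changes no state.
\end{lemma}

\begin{proof}
There are finitely many configurations, so by K\H{o}nig's lemma a single infinite run performs $\sigma$.
Let $R$ be the set of parts that change state infinitely often in this run.
A \emph{move} is a jump between two ports, or a transition of a particular part from one particular location to another.
Choose a moment between two traversals after which no part outside $R$ changes state and every move that occurs at all occurs infinitely often.
Call the rest of the run the \emph{tail}.
By (F3), the parts in $R$ take only normal transitions, and they use all their side locations in the tail.

Let the agent follow the run up to the chosen moment and then deviate from it.
We first show that it can make every part in $R$ wild.
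We maintain three conditions: the parts outside $R$ keep their states, the parts in $R$ are normal or wild, and the agent is in a hallway that the tail visits.

Let $U$ be the set of parts in $R$ that are still normal, and suppose that $U \neq \emptyset$.
Call a move of the tail \emph{free} if it is not a transition of a part in $U$.
Every free move is available now and changes no state.
Indeed, it is a jump, a transition of a wild part, or a state-preserving transition of a part outside $R$.

Let $x$ be an exit of $U$.
Consider paths that start at $x$, consist of free moves and tunnels of $U$ regardless of their states, and end at an entrance of $U$ that does not belong to a tunnel.
Such a path exists: follow the tail from a use of $x$ until it next uses an entrance of this kind.
Let $d(x)$ be the least number of tunnels on such a path.
Choose a path that attains $d(x)$, and let $f(x)$ be the entrance of its first tunnel, or its final entrance if it has no tunnel.
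The agent can travel from $x$ to $f(x)$ by free moves.
If $f(x)$ is the entrance of a tunnel with exit $y$, then $d(y)<d(x)$, so $f$ has no tunnel cycle.

By following the tail from its present hallway, the agent reaches an entrance of $U$ using only free moves.
With this starting entrance, $(U,f)$ is a closed system, and the agent can carry out any of its plays in $N$.
By Lemma~\ref{lem:closed}, some play reaches an armed entrance.
The agent carries out that play, triggers the alarm, and leaves by the location at which it entered.
The three conditions still hold and $U$ has become smaller.
By induction, the agent can make all of $R$ wild.

Every move of the tail is now available.
Any part that the tail uses and that is still normal lies outside $R$, so by (F1) it is used only through its unique repeat.
The agent follows the tail until it has used every such part, jamming each at its first use, and then continues to a port.
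Jamming keeps the repeated move available and also opens its reverse.

Cut at the jumps, everything that the agent has done forms a word $X \in \Lang(N)$.
In the resulting configuration, every transition move of the tail can be made in both directions, through a wild or jammed part, without changing any state.
Every traversal that occurs infinitely often in $\sigma$ is performed in the tail by a walk of such moves, and the lemma follows.
\end{proof}

\paragraph{Combining the parts}

The \emph{product} of several gadgets is the single gadget obtained by placing them side by side.
Its states are tuples of their states, each transition acts in one factor, and the locations of each factor are consecutive in the cyclic order.
A system of copies of a product is a system of copies of its factors, and planarity is preserved.
Conversely, a copy of the product can serve as any one factor when its other locations are left unconnected.
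Let $G_u$ be the product of the six cells $C(\tau)$ with $\tau \in \mathcal{T}_u$.
It has $72$ locations and is computable from $u$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that $v \preceq u$.
By Corollary~\ref{cor:row}, $G_u$ strongly simulates $C(\tr{write}_v)$.
The other five factors of $G_v$ are factors of $G_u$.
Placing the six simulations side by side gives a strong simulation of $G_v$.

Conversely, suppose that a system of copies of $G_u$ has the language of $G_v$.
Keeping only the twelve ports of the factor $C(\tr{write}_v)$ gives a system with the language of that cell.
Substitute it into the ring of Lemma~\ref{lem:ring}, with $H$ the diode.
The result is a system of parts with the language of the diode.
The diode is durable, so Lemma~\ref{lem:wear} forces $v \preceq u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Encode Turing machines as nonempty binary words.
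Let $v \preceq u$ mean that either $v=u$, or $u$ is the empty word $\epsilon$ and $v$ encodes a machine that halts on the empty input.
This is a c.e.\ preorder.
Given a machine $v$, let $G$ be the product of $G_\epsilon$ and $K_{v,H}$.
It has $84$ more locations than $H$.

If $v$ halts, then Corollary~\ref{cor:row} and Lemma~\ref{lem:ring} show that the system in Figure~\ref{fig:ring} is a strong simulation of $H$ by $G$.
If $v$ does not halt, then by Lemma~\ref{lem:wear} every system of copies of $G$ wears out along every infinite sequence that it permits.
This property depends only on the language, so no such system has the language of a durable gadget.

Finally, let $H$ be the crossover, and suppose that $v$ does not halt but a planar system of copies of $G$ has the language of $H$.
Apply Lemma~\ref{lem:wear} to the sequence that alternates $A \to C$ and $B \to D$.
It gives a reachable configuration with walks from $A$ to $C$ and from $B$ to $D$ that use only wild or jammed parts and change no state.
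By planarity, these walks share a hallway or a part.
If they share a jammed part, they share the hallways at the ends of its one open passage.
They therefore share a hallway or a wild part, and the agent can travel from $A$ to $B$.
The crossover never allows this.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Item~1 follows from Theorem~\ref{thm:target}.
For item~2, apply Theorem~\ref{thm:order} to the preorder in the previous proof and take $G^*=G_\epsilon$.

For item~3, we use the theorem that systems of self-closing doors, each open or closed, simulate every finite gadget~\cite{doors},~\cite[Theorem~5.9]{gizmos}.
By substitution, $G$ is universal exactly when it weakly simulates both states of this door, which is a c.e.\ condition.
Apply Theorem~\ref{thm:target} to the door.
In the halting case $G$ weakly simulates both states, since the master may be started in $\st{rest}(z_0,h)$ for either state $h$.
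In the nonhalting case $G$ is not universal.

A computable size bound would decide item~1 for the door by exhaustive search.
A sound and complete proof system for nonsimulation would decide it by searching for a simulation and a proof in parallel.
\end{proof}

\section{Discussion}

Verifying a given simulation is decidable, but deciding whether one exists is not.
Tools such as \textsc{Gadgeteer} can be combined with search to find every simulation that exists, yet no general rule can tell such a search when to stop.
Likewise, the closed classes of~\cite{gizmos} cannot be extended to a complete, effectively checkable list.

Our gadgets have a bounded number of locations but many states, and they are designed for the proof.
The results leave open what can be decided about particular natural families, such as the gadgets that can be built in Push-1.
Theorem~\ref{thm:target} also does not cover targets that can be used only boundedly often, such as the dicrumbler, because Lemma~\ref{lem:wear} relies on an infinite run.
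Finally, post-selection~\cite{checkable,mit} can forbid the agent from triggering an alarm, so the decidability of simulation with post-selection requires a different argument.

\end{document}
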